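\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\f}[1]{{\mathfrak{#1}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\ct}{{\rm ct}}
\begin{document}
\title[Reduction of the Tempered Part]{Unitary Langlands-Vogan Parameters for Special Orthogonal Groups: Reduction of the Tempered Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J(\sigma,v)$ be the Langlands quotient of $SO(p,q)$ attached to a tempered representation $\sigma$ of $SO(p-d,q-d)$ and a positive character $v$ of $GL(1)^d$. It is known to be unitary when $v$ comes from a weighted Dynkin diagram. We show that the set of $v$ which are unitary for every $\sigma$ is exactly the spherical unitary set of the split group of rank $d$. When the parameter of $\sigma$ avoids two particular representations of the Weil group, we determine all unitary $v$ for that $\sigma$. In general, unitarity depends only on the part of $\sigma$ below the first jump in a minimal $K$-type. The main tool is a positivity theorem for invariant Hermitian forms, proved by removing two columns from a Young diagram.
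\end{abstract}
\maketitle

\section*{Introduction}
Let $G=SO(p,q)$ and $1\le d\le\min(p,q)$. We write $\times$ and $\rtimes$ for normalized parabolic induction. An irreducible tempered representation $\sigma$ of $SO(p-d,q-d)$ and a vector $v=(v_1\ge\dots\ge v_d>0)$ define a standard module
$$I(\sigma,v)=|\cdot|^{v_1}\times\dots\times|\cdot|^{v_d}\rtimes\sigma,$$
with Langlands quotient $J(\sigma,v)$. Zero coordinates of $v$ can be moved into $\sigma$, so the Langlands-Vogan subquotients of \cite{he} are tempered or of this form. The problem is to find, for a given $\sigma$, all $v$ for which $J(\sigma,v)$ is unitary.

H. He \cite{he} proved unitarity for $v=h/2$, with $h$ the neutral element of an $\f{sl}(2)$ in $\f{so}(2d,\mathbb C)$ or $\f{sp}(2d,\mathbb C)$, under a sign condition on a minimal $K$-type of $\sigma$. This is a case of Arthur's unitarity conjecture. That conjecture is now a theorem of Adams, Ionov, Mason-Brown and Vogan \cite{aimv}, resting for classical groups on \cite{bmsz}, so the sign condition is unnecessary. These results give finitely many $v$ for each $\sigma$. We are concerned with the whole unitary set.

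Our statement needs three notations. First, $\sigma$ is a summand of
\begin{equation}\label{data}
\tau_1\times\dots\times\tau_t\rtimes\sigma_{\rm ds},
\end{equation}
where $\sigma_{\rm ds}$ is a discrete series, and each $\tau_i$ is a unitary character of $GL(1)$ or a unitary discrete series of $GL(2)$. Let $m$ be the number of trivial characters among the $\tau_i$. The \emph{entries} of $\sigma$ are the absolute values of the real coordinates of its infinitesimal character.

Second, let $\kappa=0$ for $p+q$ even and $\kappa=\frac12$ for $p+q$ odd. Let $\cU(n)\subset\mathbb R^n$ be the set of real parameters of the unitary spherical representations of the split group $SO(n,n+2\kappa)$. Barbasch \cite{ba} determined this set. It consists of the points $h/2+\nu$, with $\nu$ in an explicit finite union of alcoves for the centralizer of the $\f{sl}(2)$.

Third, suppose that $\sigma$ is a discrete series. Its entries are distinct elements of $\kappa+\mathbb Z$, and each belongs to one of the two factors of the maximal compact subgroup. Keep the longest string $\kappa,\kappa+1,\dots,\kappa+r-1$ $(r\ge0)$ of entries belonging to a single factor, and delete the others. This leaves the Harish-Chandra parameter of a representation $\sigma^\flat$. It is either the trivial representation of $SO(2r+2\kappa)$, or the discrete series of $SO(2r,1)$ with infinitesimal character $\rho$.

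\begin{Main}\label{main}
Let $\sigma$ be any irreducible tempered representation of $SO(p-d,q-d)$.
\begin{enumerate}
\item If $(v,\mathbf 0_m)\in\cU(d+m)$, then $J(\sigma,v)$ is unitary.
\item Suppose that no $\tau_i$ is $\sgn$, that $0$ is not an entry of $\sigma_{\rm ds}$, and that $\frac12$ is not an entry of $\sigma$. Then $J(\sigma,v)$ is unitary if and only if $(v,\mathbf 0_m)\in\cU(d+m)$.
\item If $\sigma$ is any discrete series, then $J(\sigma,v)$ is unitary if and only if $J(\sigma^\flat,v)$ is.
\end{enumerate}
In particular, for each $(p,q,d)$, the module $J(\sigma,v)$ is unitary for all tempered $\sigma$ if and only if $v\in\cU(d)$.
\end{Main}

The hypothesis in (2) says that the $L$-parameter of $\sigma$ contains neither $\sgn$ nor the representation induced from $z/|z|$. Parts (2) and (3) are cases of one reduction theorem for tempered $\sigma$, Theorem A in Section 4. Examples there show that none of its inequalities can be relaxed. When the reduced parameter does not satisfy (2), we do not list its unitary set.

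Several special cases were known. The case $d=1$ with $\sigma$ discrete is contained in the work of Baldoni-Silva and Knapp \cite{bk}. Spherical representations of split groups are treated in \cite{ba}, and generic $J(\sigma,v)$ in \cite{lmt}. The idea that unitarity should depend only on a ``basic case'' such as $\sigma^\flat$ is due to Knapp and Speh \cite{ks}; see \cite{wo} for related work on $U(p,q)$. Vogan's reduction in the good range \cite{v84} needs the deleted entries to exceed $v_1$. The reduction proposed by Salamanca-Riba and Vogan \cite{sv} needs a minimal $K$-type which is not unitarily small. For fixed $\sigma$ and large $d$, neither covers the unitary set. Our conditions do not depend on the size of $v$ or of $d$.

Section 1 attaches to a Harish-Chandra module $X$ a number $\beta(X)$, which measures how far the Casimir eigenvalue can drop on tensoring with the standard representation. Section 2 proves the following theorem, on which the converse statements above depend.

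\begin{Main}\label{pos}
Let $X$ be an irreducible Hermitian Harish-Chandra module of $SO(p,q)$ with real infinitesimal character. Let $n_0$ be a positive integer with
$$n_0+\tfrac{q-p}{2}\ge\max(1,\beta(X)).$$
Suppose that $X$ has an $SO(q)$-type whose highest weight $\nu$ has $|\nu_1|<n_0$, and that the form is positive definite on all $SO(q)$-types with $|\nu_1|\le n_0$. Then $X$ is unitary.
\end{Main}

Section 3 shows that $\beta(X)$ also controls unitarity and irreducibility of cohomological induction. Section 4 combines the two results.

\subsection{Notations}
From now on $p,q\ge1$ denote the signature of whichever group is under discussion. We do not assume $p\le q$. {\bf Put $N=p+q$ and $c=\frac{q-p}2$.} Every statement has a mirror image, in which $p$ and $q$ are interchanged and $c$ becomes $-c$. Let $V=V_+\oplus V_-=\mathbb C^p\oplus\mathbb C^q$ be the standard representation, with the positive inner product for which the standard bases $\{e_i\}$, $\{f_j\}$ are orthonormal. {\bf Modules called $X$ or $Y$ have real infinitesimal character.}

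The \emph{width} of a $K$-type with highest weight $(\mu,\nu)$ is $(|\mu_1|,|\nu_1|)$; a factor $SO(1)$ contributes $0$. Widths are compared coordinatewise. {\bf We call $X$ $(x,y)$-positive if it has a nondegenerate invariant Hermitian form which is positive definite on all $K$-types of width at most $(x,y)$.} We allow $x$ or $y$ to be $\infty$.

The irreducible representations $[\nu]$ of $O(q)$ are labelled by the Young diagrams with at most $q$ boxes in the first two columns. A box in row $i$ and column $j$ has content $\ct=j-i$.

In Sections 1.2 and 2 we are given an irreducible Hermitian $X$ and a distinguished $K$-type on which the form is positive. There we replace $X$ by an irreducible summand of the module induced to $O(p,q)$. We also twist by a character of $O(p,q)$, so that the first rows of the two diagrams of that $K$-type equal its width. This changes neither hypotheses nor conclusions.

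\section{Tensor Products with the Standard Representation}
\subsection{The Number $\beta(X)$}
Scale the Casimir element $\mathcal C$ so that it acts by $|\gamma|^2-|\rho|^2$ at infinitesimal character $\gamma$. On $V\otimes X$ put
$$\Omega=\tfrac12(\mathcal C_{V\otimes X}-\mathcal C_V-\mathcal C_X)=\Omega_{\f k}+\Omega_{\f p},\qquad \Omega_{\f p}=\sum_{i,j} Z_{ij}\otimes Z_{ij}.$$
Here $Z_{ij}\in\f p$ interchanges $e_i$ and $f_j$ and kills the other basis vectors. If $X$ is Hermitian, $\Omega_{\f k}$ is self-adjoint and $\Omega_{\f p}$ is skew-adjoint. For $X=V$ we have $\Omega=P-Q$, where $P$ is the flip and $Q$ is its partial transpose for the invariant bilinear form. Subscripts indicate copies of $V$. On $V\otimes V\otimes X$,
\begin{equation}\label{Q}
(\Omega_1+\Omega_2)Q=Q(\Omega_1+\Omega_2)=0.
\end{equation}
The product $V_-\otimes[\nu]$ is the sum of the diagrams obtained by adding or removing one box. On these summands
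\begin{equation}\label{content}
\Omega_{\f k}=\ct\quad\hbox{(added box)},\qquad \Omega_{\f k}=1-q-\ct\quad\hbox{(removed box)}.
\end{equation}

By Kostant's theorem \cite{ko}, $V\otimes X$ is a finite sum of modules with generalized infinitesimal characters $\gamma+\epsilon$, with $\epsilon$ a weight of $V$. Let $T_bX$ be the generalized kernel of $b+\frac{N-2}2+\Omega$. It is the summand on which the Casimir eigenvalue has changed by $1-2b$, as happens when a coordinate $b$ of $\gamma$ is replaced by $b-1$. {\bf We call $b$ a root of $X$ if $T_bX\ne0$, and let $\beta(X)$ be the largest root.}

\subsection{A Bound from Small $K$-types}
The next lemma is in the spirit of Parthasarathy's inequality. It is important that it uses positivity on only a few $K$-types.

\begin{Lemma}\label{bound}
Let $X$ be irreducible with a $K$-type of width $(a,b)$. If $X$ is $(a+2,b+1)$-positive, then $\beta(X)\le\max(b+c,\,a+1-c)$. If $p=q$ and $X$ is unitary and spherical, then $\beta(X)<1$.
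\end{Lemma}
Proof: Let $X^0\cong[\mu]\otimes[\nu]$ be a copy of the $K$-type. Then $V\otimes X^0$ generates $V\otimes X$. Let $W\subset V\otimes X$ be the sum of the isotypic components with first rows at most $(a+1,b)$. Its component in $V_+\otimes X$ involves $K$-types of $X$ with first rows at most $(a+2,b)$. Its component in $V_-\otimes X$ involves those with first rows at most $(a+1,b+1)$. So the form is positive on $W$, and (\ref{content}) gives
$$\Omega_{\f k}\ge-\max(p+a,\ q-1+b)\quad\hbox{on }W.$$
Since $\Omega_{\f p}$ is skew-adjoint, the eigenvalues of $\Omega$ obey the same bound on $W$, hence on the submodule generated by $W$.

The quotient by that submodule is generated by the component of $V_-\otimes X^0$ in which the first row of $\nu$ is lengthened. For $y=\sum f_j\otimes x_j$ in this component,
$$\Omega y=by+\sum_{i,j}Z_{ij}(e_i\otimes x_j)-py.$$
As $e_i\otimes x_j\in W$, the operator $\Omega$ acts on the quotient by $b-p$, which also obeys the bound. The first assertion follows.

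Now let $p=q$ and let $X$ be unitary with spherical vector $x_0$. We must exclude the eigenvalue $-p$. If $y\in W$ and $\Omega y=-py$, then $\Omega_{\f k}y=-py$, so $\Omega^*y=-py$. Hence the orthogonal complement in $W$ of this eigenspace is $\Omega$-stable. It contains $V_+\otimes x_0$, on which $\Omega_{\f k}=0$. Thus $V_+\otimes x_0$ projects to zero in $T_1X$. By symmetry so does $V_-\otimes x_0$, and $T_1X=0$. $\Box$

\subsection{An Irreducibility Lemma}
The next statement is modelled on a familiar property of categorical $\f{sl}(2)$-actions \cite{cr}. We prove it directly from the relations in Nazarov's affine Brauer algebra \cite{na}.

\begin{Lemma}\label{irr}
Let $Y$ be irreducible and $b>1$. If $\Omega$ is scalar on $T_bY$, then $T_bY$ is irreducible or zero.
\end{Lemma}
Proof: On $V^{(2)}\otimes V^{(1)}\otimes Y$ put $x_1=\Omega_1+\frac{N-1}2$ and $x_2=\Omega_2+P-Q+\frac{N-1}2$. These operators commute, and
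$$Px_2-x_1P=1-Q,\qquad Q(x_1+x_2)=0.$$
Let $\Pi$ be the projection of $V^{(1)}\otimes Y$ onto $T_bY$, where $x_1=e:=\frac12-b$. On $V^{(2)}\otimes T_bY$ the operators $\bar P=\Pi P\Pi$ and $\bar Q=\Pi Q\Pi$ satisfy
$$\bar P(x_2-e)=1-\bar Q,\qquad \bar Q(x_2+e)=0.$$
Since $e\ne0$, these relations show that $x_2-e$ is injective. Its inverse is therefore a polynomial in $x_2$, and $\bar P-\frac1{2e}\bar Q=(x_2-e)^{-1}$.

Let $\mathcal A$ be the image of $U(\f g)$ in $\End(T_bY)$. Then $x_2$, and hence $\bar P-\frac1{2e}\bar Q$, lies in $\End(V^{(2)})\otimes\mathcal A$. Transposing in $V^{(2)}$, so does $\bar Q-\frac1{2e}\bar P$. As $2e\ne\pm1$, so does $\bar P$. This says that $\Pi\,\End(V)\,\Pi\subset\mathcal A$.

If $Y'\ne0$ is a submodule of $T_bY$, then $\End(V)Y'=V\otimes Y$ because $Y$ is irreducible. Applying $\Pi$ gives $T_bY\subset\mathcal AY'=Y'$. $\Box$

\section{Invariant Hermitian Forms: Positivity Theorem}
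In this section $X$ is an irreducible Hermitian module of $O(p,q)$. {\bf Put $X_\nu=\Hom_{O(q)}([\nu],X)$, and call $c+\ct$ the value of a box.} All operators on the spaces $V_+^{\otimes r}\otimes X_\nu$ below commute with $O(p)$. So we can argue on finite dimensional isotypic components.

\subsection{The Matrix $S(w)$}
Write $\Omega$ in blocks for $V=V_+\oplus V_-$, and form a Schur complement:
$$\Omega=\begin{pmatrix}\Omega_+&-B^*\\ B&\Omega_-\end{pmatrix},\qquad S(w)=z+\Omega_++B^*(z+\Omega_-)^{-1}B,\qquad z=w+\tfrac{N-2}2.$$
Up to normalization, $S(w)$ is the matrix in Olshanski's centralizer construction of the twisted Yangian \cite{ol}. The exchange and fusion identities below belong to that theory \cite{mo,khn}. We prove those that we need.

Fix isometric embeddings of $[\nu]$ in $V_-\otimes[\nu\pm\square]$. Then $B$ has components $B_\square:V_+\otimes X_\nu\to X_{\nu\pm\square}$. Writing $a$ for the value of $\square$, (\ref{content}) gives, on $V_+\otimes X_\nu$,
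\begin{equation}\label{poles}
S(w)=z+\Omega_++\sum_{\square\ {\rm addable}}\frac{B_\square^*B_\square}{w-a}+\sum_{\square\ {\rm removable}}\frac{B_\square^*B_\square}{w+a+p-1}.
\end{equation}

\begin{Lemma}\label{large}
If the form on $X_\nu$ is positive, then $S(w)>0$ on $V_+\otimes X_\nu$ for $w>\max(\beta(X),c+\nu_1)$.
\end{Lemma}
Proof: In this range $S(w)$ is self-adjoint and has no pole. It is invertible because $z+\Omega$ is. Finally $S(w)/w\to1$ as $w\to\infty$. $\Box$
\medskip

On tensor powers of $V_+$ put $R_{ij}(x)=1-P_{ij}/x$ and $R'_{ij}(x)=1-Q_{ij}/(x+p-1)$.

\begin{Lemma}\label{exchange}
Let $B_1$ be the component which adds a box of value $a$, acting on the first copy of $V_+$. Then
$$S_2(w)\,B_1\,R_{12}(w-a)=B_1\,R'_{12}(w+a)\,S_2(w).$$
\end{Lemma}
Proof: The resolvent $\Gamma=(z+\Omega)^{-1}$ has blocks
$$\Gamma^{++}=S^{-1},\quad \Gamma^{-+}=-(z+\Omega_-)^{-1}BS^{-1},\quad \Gamma^{+-}=S^{-1}B^*(z+\Omega_-)^{-1}.$$
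Since $\Gamma$ commutes with $\f g$, the operator $\Gamma_2$ commutes with $\Omega_1+P-Q$. Take the block of this relation with input signs $(+,+)$ and output signs $(-,+)$ on the copies $1,2$. With the full operator $B$ it reads
$$S_2^{-1}B_1=B_1S_2^{-1}+P\,\Gamma_2^{-+}+\Gamma_2^{+-}Q.$$
Now take the component in which the $O(q)$-type of $X$ passes from $\nu$ to $\nu+\square$. By (\ref{content}), $z+\Omega_-$ equals $w-a$ in the second term on the right, and $w+a+p-1$ in the third. The same block of (\ref{Q}) reads $B_2^*Q=B_1Q$. Hence
$$S_2^{-1}B_1=B_1S_2^{-1}-\frac{B_1PS_2^{-1}}{w-a}+\frac{S_2^{-1}B_1Q}{w+a+p-1},$$
which is the assertion. $\Box$

\subsection{Adding Boxes}
Let $T$ be a standard tableau of shape $\nu/\alpha$ with $r$ boxes. Composition in the order given by $T$ defines
$$B_T=B_r\cdots B_1:V_+^{\otimes r}\otimes X_\alpha\to X_\nu.$$
Call $T$ \emph{straight} if its shape is a translate of a Young diagram. In that case let $E_T\in\mathbb R[S_r]$ be Young's orthogonal idempotent.

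\begin{Lemma}\label{gen}
\begin{enumerate}
\item If $T$ is straight, then $B_T=B_TE_T$.
\item If $X_{\nu^0}\ne0$ and $\nu\cap\nu^0\subset\alpha$, then $B_T$ is onto.
\end{enumerate}
\end{Lemma}
Proof: (1) Consider the component from $\alpha$ to $\nu$ of the full map $B_r\cdots B_1$ from $V_+^{\otimes r}\otimes X$ to $V_-^{\otimes r}\otimes X$. It commutes with $S_r$, since fewer than $r$ elements of $\f p$ cannot lead from $\alpha$ to $\nu$. It equals $\sum_Te_T\otimes B_T$, where $\{e_T\}$ is Young's basis of the skew Specht module $\Hom_{O(q)}(V_-^{\otimes r}\otimes[\alpha],[\nu])$. This gives (1).

(2) Filter $X$ by applying powers of $\f p=V_+\otimes V_-$ to the $[\nu^0]$-isotypic component. On the graded module $\f p$ acts commutatively. By induction on the degree $j$, it suffices to show that the $S_j$-module $\Hom_{O(q)}(V_-^{\otimes j}\otimes[\nu^0],[\nu])$ is generated by maps whose last $r$ steps go from $[\alpha]$ to $[\nu]$ along $T$.

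Realize $[\nu^0]$ and $[\nu]$ as traceless tensors. By the first fundamental theorem for $O(q)$, this space is spanned by maps of the following kind: some contractions, then a $GL(q)$-map $V_-^{\otimes i}\otimes\mathbb S_\theta\to\mathbb S_\nu$ of Schur modules with $\theta\subset\nu^0$, then the projection to $[\nu]$. The $GL(q)$-maps form the skew Specht module of shape $\nu/\theta$. Each vector of Young's basis generates that module. Since $\theta\subset\nu\cap\nu^0\subset\alpha$, we may take a tableau ending with $T$. $\Box$

\subsection{Gram Operators}
Fix $\alpha$. Let $u=c+\alpha_1$ be the value of the addable box in its first row. {\bf Put $s(w)=(w-u)S(w)$ on $V_+\otimes X_\alpha$.} Let $T$ be a straight tableau beginning at that box, with values $a_1=u,a_2,\dots,a_r$. The pullback of the form under $B_T$ is given by the self-adjoint operator $H_T=B_T^*B_T$.

Take one more copy of $V_+$, labelled $0$, and put $J=\sum_{i=1}^rP_{0i}$. Then
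\begin{equation}\label{fus}
E_T\,R_{0r}(w-a_r)\cdots R_{01}(w-a_1)=E_T\Big(1-\frac J{w-u}\Big).
\end{equation}
This follows by induction on $r$. Indeed $J-P_{0r}=P_{0r}J_rP_{0r}$, where the Jucys-Murphy element $J_r=\sum_{i<r}P_{ir}$ satisfies $E_TJ_r=(a_r-u)E_T$.

Put $R'_T(w)=E_TR'_{0r}(w+a_r)\cdots R'_{01}(w+a_1)$ and $y_i=w+a_i+p-1$. By (\ref{fus}) and $R(x)R(-x)=1-x^{-2}$, the transpose of $R'_T(w)$ in the copy $0$ is
$$E_TR_{01}(y_1)\cdots R_{0r}(y_r)=\prod_i(1-y_i^{-2})\cdot(1+J/y_1)^{-1}E_T.$$
This is a symmetric matrix. Hence so is $R'_T(w)$, that is,
\begin{equation}\label{sym}
R'_T(w)=R'_{01}(w+a_1)\cdots R'_{0r}(w+a_r)E_T.
\end{equation}
If $T$ is a column, then $J$ has only the eigenvalues $1$ and $-r$ on the image of $E_T$, and the same formula gives
\begin{equation}\label{col}
R'_T(w)=\Big(1-\frac{\sum_iQ_{0i}}{w+u+p-r}\Big)E_T.
\end{equation}

Iterating Lemma \ref{exchange}, and using Lemma \ref{gen}(1) and (\ref{fus}), we get
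\begin{equation}\label{push}
S_0(w)\,B_T\,(w-u-J)=B_T\,R'_T(w)\,s_0(w).
\end{equation}
Let $T'$ be a straight tableau obtained from $T$ by adding a box of value $a$, which we attach to the copy $0$. Assume that
\begin{equation}\label{reg}
\begin{array}{c}
s\hbox{ is regular at }a,\hbox{ and }a+a'+p-1\ne0\\
\hbox{for all values }a'\hbox{ of boxes of }\alpha\hbox{ or }T.
\end{array}
\end{equation}
Multiply (\ref{push}) on the right by $E_{T'}$, where $J=a-u$, and on the left by $B_T^*$. Letting $w\to a$ and using (\ref{poles}), we obtain
\begin{equation}\label{gram}
H_{T'}=H_T\,R'_T(a)\,s_0(a)\,E_{T'}.
\end{equation}
When this formula is iterated, (\ref{sym}) allows us to omit all idempotents except the last.

\subsection{Proof of Theorem \ref{pos}}
We show by induction on the number of boxes that the form on each $X_\nu$ is positive. We may assume $n=\nu_1>n_0$. Let $k\ge l$ be the lengths of the columns $n-1$ and $n$ of $\nu$, and let $\alpha$ be $\nu$ without these two columns. Then $u=c+n-2$, and the hypothesis gives
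$$2u\in\mathbb Z_{\ge0},\qquad \beta(X)\le u+1.$$
Let $T$ be the tableau which fills column $n-1$ and then column $n$. By Lemma \ref{gen}(2), $B_T$ is onto. So it suffices to prove $H_T\ge0$ on
$$\mathcal W=\Lambda^kV_+\otimes\Lambda^lV_+\otimes X_\alpha,$$
which contains the image of $E_T$. We may assume $k\le p$. The form on $\mathcal W$ is positive by induction.

\medskip
(1) \emph{Factorization.} We apply (\ref{gram}) only to boxes of $\nu$ with content at least $n-l$. Condition (\ref{reg}) holds for them. Indeed the first column of $\nu$ has at most $q-l$ boxes, so $a+a'+p-1=\ct+\ct'+q-1\ge n$. Also the addable boxes of $\alpha$ below the first row have content at most $n-3-k$.

Abbreviate $R'_{ij}=R'_{ij}(a_i+a_j)$. Operators with disjoint indices commute, unless both act on $X_\alpha$. So (\ref{gram}), applied to the boxes of column $n$, gives
\begin{equation}\label{four}
H_T=G\,R\,C\,E_T.
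\end{equation}
Here $G$ is the Gram operator of column $n-1$, and
$$R=\prod_{j=k+1}^{k+l}R'_{1j}\cdots R'_{kj},\qquad C=\Big(\prod_{j=k+1}^{k+l}R'_{k+1,j}\cdots R'_{j-1,j}\,s_j(a_j)\Big)A.$$
The index $j$ increases from left to right, and $A$ antisymmetrizes the last $l$ copies of $V_+$. By induction $G\ge0$.

\medskip
(2) \emph{The operator $C$ preserves $\mathcal W$, and $C\ge0$.} The values in column $n$ are $u+1,u,\dots,u-l+2$. Apart from the first, these are the values of the tableau $T_0$ formed by the top $l-1$ boxes of column $n-1$. Relabel the copy $k+1$ as $0$. By (\ref{gram}) for $T_0$,
$$C=M(u+1)A,\qquad M(w)=s_0(w)R'_{T_0}(w)H_{T_0}.$$
Put $\Sigma(w)=B_{T_0}^*S_0(w)B_{T_0}$. By induction and Lemma \ref{large}, $\Sigma(w)\ge0$ for $w>u+1$. On $V_+\otimes\Lambda^{l-1}V_+$ we have $J=1-lA$. So (\ref{push}) and its adjoint give, with $\varepsilon=w-u-1$,
$$\Sigma(w)(\varepsilon+lA)=M(w)^*,\qquad M(w)=(\varepsilon+lA)\Sigma(w).$$
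By the first identity $\Sigma(w)A$ stays bounded as $\varepsilon\to0$. By the second,
$$C=\lim_{\varepsilon\downarrow0}\ l\,A\Sigma(w)A\ge0.$$

(3) \emph{The operator $R$ preserves $\mathcal W$, commutes with $E_T$ there, and $R\ge0$.} Number the last $l$ copies $1,\dots,l$, and put $y=2u+1+p-k$. Identify $\Lambda^kV_+$ with $\Lambda^{p-k}V_+$ by the Hodge star. The sum of the $Q$'s joining copy $j$ to $\Lambda^kV_+$ becomes $1-\mathbf P_j$, where $\mathbf P_j$ is the sum of the flips joining it to $\Lambda^{p-k}V_+$. By (\ref{col}),
$$R=\prod_{j=1}^l\frac{y-j+\mathbf P_j}{y-j+1}.$$
The denominators are positive, because $y-l+1=q-k-l+2n-2$ and $k+l\le q$.

The factor $j$ acts on tensors which are still antisymmetric in the copies $1,\dots,j$. On these its numerator is $y-1+J_{p-k+j}$, with $J_{p-k+j}$ the Jucys-Murphy element. The product of these numerators commutes with $S_l$, so $R$ preserves $\Lambda^{p-k}V_+\otimes\Lambda^lV_+$. On the $U(p)$-component with columns $p-k+i$ and $l-i$, the contents of the added boxes show that $R$ is the scalar
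$$\frac{2u\,(2u-1)\cdots(2u-i+1)}{(y-l+1)(y-l+2)\cdots(y-l+i)}.$$
This is nonnegative because $2u\in\mathbb Z_{\ge0}$. The components are orthogonal, so $R\ge0$. Finally $R$ and $E_T$ commute, since $\Lambda^kV_+\otimes\Lambda^lV_+$ is multiplicity free under $O(p)$.

\medskip
(4) \emph{Conclusion.} We use a semidefinite version of Wigner's observation that a self-adjoint product of three positive operators is positive \cite{wi}. Write $H=H_T$ and $E=E_T$. By (3), the operator $D=ERCE$ equals $(ERE)(ECE)$, so its eigenvalues are nonnegative. Since $H=H^*=HE$, (\ref{four}) gives
$$HD=(RCE)^*G(RCE)\ge0,\qquad \ker HD=\ker GRCE=\ker H.$$
Thus $HD$ defines an inner product on $\mathcal W/\ker H$. As $HD=D^*H$, the operator $D$ acts on this quotient, where it is injective and self-adjoint for that inner product. It is therefore positive definite there. Hence so is the form $H=(HD)D^{-1}$. $\Box$

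\section{Cohomological Induction: Unitarity and Irreducibility}
\subsection{The Functors $\cL^\pm_\lambda$}
Call $\lambda\in\frac12\mathbb Z$ \emph{good} if $\lambda\in\kappa+\mathbb Z$, and \emph{bad} otherwise. Let $\delta(x,y)$ be the essentially discrete series of $GL(2)$ with infinitesimal character $(x,-y)$. Put $\delta_\lambda=\delta(\lambda,\lambda)$.

The group $SO(2)\times SO(p,q)$ is the Levi subgroup of a $\theta$-stable parabolic $\f q=\f l+\f u$, with $\f u\cong V$, both in $SO(p+2,q)$ (sign $+$) and in $SO(p,q+2)$ (sign $-$). For $X$ with infinitesimal character $\gamma$ and $t\in\mathbb R$, put
$$M_t(X)=U(\f{so}(N+2,\mathbb C))\otimes_{U(\bar{\f q})}(\mathbb C_{t+N/2}\otimes X).$$
It has infinitesimal character $(t,\gamma)$. For good $\lambda$, {\bf put $\cL^\pm_\lambda X=\Pi_SM_\lambda(X\otimes\chi)$.} Here $\Pi_j$ are the derived Bernstein functors, $S=\dim\f u\cap\f k$, and $\chi$ is the character of $SO(p,q)$ which is $-1$ off the identity component. The twist cancels the action of the component group on $\Lambda^{\rm top}(\f u\cap\f p)$.

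We use the following known results.
\begin{itemize}
\item[(F1)] In the good range, cohomological induction is concentrated in degree $S$ and preserves irreducibility \cite[Theorem 0.50]{kv}.
\item[(F2)] If $M_t(X)$ is irreducible for all real $t\ge\lambda$, then $\Pi_jM_\lambda(X)=0$ for $j\ne S$, and $\Pi_SM_\lambda(X)$ is unitary or zero when $X$ is unitary (\cite[Section 7]{v84}; see also \cite{wa}).
\item[(F3)] In the Grothendieck group, $\delta(x,y)\rtimes X$ is the Euler characteristic of cohomological induction from $Z\otimes X$. Here the Levi subgroup is $U(1,1)\times SO(p,q)$, and $Z$ is the corresponding principal series of $U(1,1)$. For bad $x,y$, it is irreducible. For good $x=y$, it is the sum of two limits of discrete series.
\end{itemize}
The identity (F3) is independence of polarization for standard characters, extended by coherent continuation and linearity \cite[Chapters 6--8]{v81}.

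\begin{Proposition}\label{ind}
Let $X$ be irreducible, $\lambda\in\frac12\mathbb Z_{\ge0}$ and $\beta(X)<\lambda+1$. The following hold whenever the modules are defined.
\begin{enumerate}
\item If $X$ is unitary, then $\cL^\pm_\lambda X$ is unitary or zero.
\item All roots of $\cL^\pm_\lambda X$ and $\delta_\lambda\rtimes X$ are at most $\max(\lambda,\beta(X))$.
\item If $\lambda>0$, then $\cL^\pm_\lambda X$ is irreducible or zero.
\item If $\lambda$ is bad, then $\delta_\lambda\rtimes X$ is irreducible.
\item If $\lambda>0$ and $X=\cL^\epsilon_\lambda X'$, then $\delta_\lambda\rtimes X\cong\cL^\epsilon_\lambda\cL^{-\epsilon}_\lambda X$ is irreducible.
\end{enumerate}
\end{Proposition}
Proof: (1) We check the hypothesis of (F2). Suppose that $M_t(X)$ is reducible for some $t\ge\lambda$. Then it has $\bar{\f u}$-invariants in $S^k(\f u)\otimes X$ for some $k\ge1$. So an infinitesimal character $\gamma'$ occurs in $V^{\otimes k}\otimes X$ such that $(t+k,\gamma')$ is conjugate to $(t,\gamma)$. Put $f(\gamma)=\sum_i\max(|\gamma_i|-t,0)$. Then $f(\gamma')=f(\gamma)-k$.

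Each tensor factor $V$ lowers $f$ by at most $1$, so the first one lowers it by exactly $1$. It therefore replaces some $|\gamma_i|=b\ge t+1$ by $b-1$. This contradicts $\beta(X)<\lambda+1$.

(2) The tensor product of $M_t(X)$ with the standard representation is filtered by $M_{t\pm1}(X)$ and $M_t(V\otimes X)$. Its roots are $\pm t$ and those of $X$. The functor $\Pi_S$ commutes with finite dimensional tensor products and with the Casimir element. Similarly, the tensor product of $\delta(x,y)\rtimes X$ is filtered by modules induced from $\delta(x,y)\otimes\mathbb C^2$, from $\delta(x,y)\otimes(\mathbb C^2)^*$ and from $V\otimes X$. Its roots are among $\pm x,\pm y$ and those of $X$.

(3) For good $t\ge\lambda+1$, the first filtration shows that $T_t\cL^\pm_tX=\cL^\pm_{t-1}X$, with $\Omega$ scalar. Start from (F1) and descend by Lemma \ref{irr}.

(4) By (F1) and (F3), $\delta(x,y)\rtimes X$ is irreducible for $x>y\gg0$ in $\lambda+\mathbb Z$. Lower $y$ to $\lambda$, one unit at a time, and then lower $x$ to $\lambda$. At each step the root used is at least $\lambda+1$, and it comes from only one term of the second filtration. So Lemma \ref{irr} applies.

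(5) By (F3), induction in stages and the vanishing in (F2), $\delta_\lambda\rtimes X$ has the same composition factors as $\cL^+_\lambda\cL^-_\lambda X\oplus\cL^-_\lambda\cL^+_\lambda X$. Induction in stages through $U(2)$ gives $\cL^\epsilon_\lambda\cL^\epsilon_\lambda=0$, since the parameter is singular for a compact root. Now use (2) and (3). $\Box$

\subsection{Tempered Representations and Bottom Layers}
\begin{Lemma}\label{real}
If $\sigma$ is a summand of $\tau\rtimes\sigma'$, with $\tau$ and $\sigma'$ tempered, then $J(\sigma,v)$ is a subquotient of $\tau\rtimes J(\sigma',v)$.
\end{Lemma}
Proof: The long intertwining operator is a product of three convergent ones. The first moves the characters $|\cdot|^{v_i}$ past $\tau$. The second is induced from the long operator of $I(\sigma',v)$. The third moves the inverted characters back. The image of the second is $\tau\rtimes J(\sigma',v)$. $\Box$
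\medskip

Let $\tau$ be the product of those $\tau_i$ in (\ref{data}) whose infinitesimal character is not real. Then $\sigma=\tau\rtimes\sigma'$, and $J(\sigma,v)$ is unitary if and only if $J(\sigma',v)$ is \cite[Theorem 16.10]{kn}. {\bf We assume from now on that $\sigma$ has real infinitesimal character.} We also do not distinguish representations conjugate under the full orthogonal group.

In our notation the classification of tempered representations \cite{kz,v81} reads as follows. We have
$$\sigma=F_r\cdots F_1\sigma_{(0)},$$
where $\sigma_{(0)}$ has infinitesimal character zero, and all partial products are irreducible and tempered. Each \emph{step} $F_i$ is $\cL^+_\lambda$, $\cL^-_\lambda$ or $\delta_\lambda\rtimes$. We say that it has type $+$, $-$ or $0$. The numbers $\lambda$ are positive and nondecreasing. For bad $\lambda$, all steps have type $0$. For a good $\lambda$ which occurs, there is one signed step, or two of opposite signs, possibly followed by steps of type $0$.

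The representation $\sigma_{(0)}$ is a summand of $\tau_{(0)}\rtimes1_{SO(n)}$, where $\tau_{(0)}$ is the product of the factors $1$ and $\sgn$ in (\ref{data}). Here $n=1$ if $\kappa=\frac12$. If $\kappa=0$, then $n$ is $2$ or $0$ according as $0$ is or is not an entry of $\sigma_{\rm ds}$. {\bf A truncation of $\sigma$ is obtained by deleting all steps with $\lambda$ above some bound.}

Let a step with parameter $\lambda$ start from a group with half-difference $c$. We attach to it the pair of integers
\begin{equation}\label{xi}
(\xi,\eta)=\begin{cases}(\lambda+c,\ \lambda-c+1)&\hbox{type }+,\\ (\lambda+c+1,\ \lambda-c)&\hbox{type }-,\\ (\lambda+c+\frac12,\ \lambda-c+\frac12)&\hbox{type }0,\ \lambda\hbox{ bad}.\end{cases}
\end{equation}
A step of type $0$ with good $\lambda$ receives the pair of the preceding step. Always $\xi+\eta=2\lambda+1$. If $c'$ is the half-difference after the step, then
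\begin{equation}\label{mono}
\lambda+c\le\xi\le\lambda+c'+1,\qquad \lambda-c\le\eta\le\lambda-c'+1.
\end{equation}
Steps with the same $\lambda$ have the same pair. By (\ref{mono}) and integrality, both $\xi$ and $\eta$ are therefore nondecreasing along the chain.

\begin{Proposition}[Speh, Vogan]\label{bottom}
Let $F$ be a step, applied to the partial product $\sigma'$. Put $X=J(\sigma',v)$ and $Y=J(F\sigma',v)$.
\begin{enumerate}
\item $Y$ is a subquotient of $FX$. It is Hermitian if and only if $X$ is.
\item Consider a $K$-type of $X$ of width $(a,b)$. Assume $a\le\xi$ in type $+$, $b\le\eta$ in type $-$, and both in type $0$. It gives a $K$-type of $Y$ of width $(\xi,b)$, $(a,\eta)$ or $(\xi,\eta)$ respectively, with the same multiplicity. In the Hermitian case the signatures agree, up to one overall sign.
\end{enumerate}
\end{Proposition}
This is the usual bottom layer theorem; see \cite[Sections 6.5, 6.6]{v81}, \cite[Theorems 5.80, 6.34]{kv} and \cite[Section 2]{sv}. We indicate how it takes this form. By induction in stages, $I(F\sigma',v)$ is cohomologically induced from $I(\sigma',v)$. The Levi subgroup has an extra factor $SO(2)$ for a signed step, and $U(1,1)$ for bad $\lambda$. A step of type $0$ with good $\lambda$ is a composite of two signed steps. The numbers (\ref{xi}) result from adding $2\rho(\f u\cap\f p)$ to the minimal type of the extra factor. The induced form factors through the Langlands quotient, which gives (2). Finally, $J(\sigma,v)$ is Hermitian unless $\kappa=0$, $d$ is odd and $0$ is not an entry of $\sigma$. No step affects this condition.

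\section{Unitary Langlands-Vogan Parameters}
\subsection{The Reduction Theorem}
The minimal $K$-types of $I(\sigma',v)$ do not depend on $v$, and they occur in $J(\sigma',v)$.

\begin{Theorem}[Theorem A]\label{A}
Let $\sigma'$ be a proper truncation of $\sigma$, and let $(\xi,\eta)$ be the pair of the first deleted step. Suppose that $I(\sigma',v)$ has a minimal $K$-type of width $(a,b)$ with
\begin{equation}\label{jump}
\xi>a,\qquad\eta>b,\qquad\xi+\eta\ge a+b+3.
\end{equation}
Then $J(\sigma,v)$ is unitary if and only if $J(\sigma',v)$ is unitary.
\end{Theorem}
Proof: Renumber the deleted steps $F_1,\dots,F_r$, with data $\lambda_i,\xi_i,\eta_i$. Put $X_i=J(F_i\cdots F_1\sigma',v)$, and let $c_i$ be the half-difference of its group. By (\ref{jump}), $\lambda_1\ge1$. By Proposition \ref{bottom}, each $X_i$ with $i\ge1$ has a $K$-type of width at most $(\xi_i,\eta_i)$.

Suppose that $X_0$ or $X_r$ is unitary. By Proposition \ref{bottom}, all $X_i$ are Hermitian and $X_0$ is $(\xi_1,\eta_1)$-positive. Up to mirror image, $\xi_1\ge a+2$ and $\eta_1\ge b+1$. So Lemma \ref{bound} and (\ref{xi}) give
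$$\beta(X_0)\le\max(\eta_1-1+c_0,\ \xi_1-1-c_0)\le\lambda_1.$$
By induction, Proposition \ref{ind} now shows that $F_iX_{i-1}$ is irreducible, that
$$X_i=F_iX_{i-1},\qquad\beta(X_i)\le\lambda_i\qquad(1\le i\le r),$$
and that $X_r$ is unitary if $X_0$ is.

For the converse, given $i$, let $j>i$ be the index of the next signed step, and put $(x_i,y_i)=(\xi_j,\eta_j)$. If there is none, put $(x_i,y_i)=(\infty,\infty)$. We prove the following claim by induction on $i$. Its case $i=r$ completes the proof.

\smallskip
\emph{If $X_i$ is $(\infty,y_i)$-positive or $(x_i,\infty)$-positive, then $X_0$ is unitary.}
\smallskip

By symmetry assume the first alternative. Steps of type $0$ do not change $c$, so when $j$ exists,
$$y_i+c_i\ge\lambda_j\ge\max(1,\beta(X_i)).$$
By Theorem \ref{pos}, $X_i$ is unitary as soon as it has a $K$-type whose second width is less than $y_i$. For $i=0$ this holds by (\ref{jump}). Let $i\ge1$.

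If $F_i$ has type $-$, then $y_i\ge\eta_i=y_{i-1}$. By Proposition \ref{bottom}, $X_{i-1}$ is $(\infty,y_{i-1})$-positive.

If $F_i$ has type $0$, then $y_{i-1}=y_i$. Since $X_i=\delta_{\lambda_i}\rtimes X_{i-1}$ is irreducible, its form is induced from a form on $X_{i-1}$. Suppose that the latter is negative on a copy of $[\mu]\otimes[\nu]$. Then the induced form is negative on the $K$-module induced from this copy and an $O(2)$-type $\omega$ of $\delta_{\lambda_i}$. By Frobenius reciprocity that module contains $[\mu']\otimes[\nu]$, for any $\mu'$ whose restriction contains $\omega\otimes[\mu]$. Hence $\nu_1>y_i$, and $X_{i-1}$ is $(\infty,y_{i-1})$-positive.

If $F_i$ has type $+$, we show that $X_i$ has a $K$-type of second width less than $y_i$. This is clear if $j$ does not exist. If $\lambda_j>\lambda_i$, it follows from
$$y_i\ge\lambda_j-c_i>\lambda_i-c_i=\eta_i.$$
If $\lambda_j=\lambda_i$, then $F_i$ is the first step with parameter $\lambda_i$. In that case $X_{i-1}$ has a $K$-type of first width at most $\xi_i$ and second width less than $\eta_i$. For $i=1$ this is (\ref{jump}), and for $i>1$ it follows from $\eta_{i-1}\le\lambda_{i-1}-c_{i-1}+1<\eta_i$. A step of type $+$ preserves the second width, so we have the required $K$-type. Thus $X_i$ is unitary. By Proposition \ref{bottom}, $X_{i-1}$ is $(\xi_i,\infty)$-positive, and $\xi_i=x_{i-1}$.

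In all three cases the induction hypothesis applies to $X_{i-1}$. $\Box$

\subsection{Proof of Theorem \ref{main}}
For $n\le2$ the spherical unitary principal series $1^m\rtimes1_{SO(n)}$ is irreducible; here $1^m$ denotes $m$ trivial characters of $GL(1)$. So
$$Y_n=J(1^m\rtimes1_{SO(n)},v)$$
is the spherical module of $SO(d+m,d+m+n)$ with parameter $(v,\mathbf 0_m)$.

\medskip
(1) By hypothesis $Y_{2\kappa}$ is unitary, and $\beta(Y_{2\kappa})<1$ by Lemma \ref{bound}. If $\kappa=0$, Proposition \ref{ind} shows that $\cL^-_0Y_0$ is unitary, with roots less than $1$. Its bottom layer contains the trivial $K$-type, and its infinitesimal character is that of $Y_2$. So $Y_2$ is unitary too, with $\beta(Y_2)<1$.

By Lemma \ref{real} we may assume that all $\tau_i$ are trivial. Then $\sigma$ is obtained by signed steps from $1^m\rtimes1_{SO(n)}$. Starting from $Y_n$, apply Propositions \ref{ind} and \ref{bottom}(1) at each step. The condition $\beta<\lambda+1$ persists, because $\lambda$ increases. Hence $J(\sigma,v)$ is unitary.

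\medskip
(2) Here $\sigma_{(0)}=1^m\rtimes1_{SO(2\kappa)}$, and we take $\sigma'=\sigma_{(0)}$. Then $(a,b)=(0,0)$. If $\sigma\ne\sigma'$, the first step has $\lambda\ge1$ and $|c|=\kappa$. So $\xi$ and $\eta$ are positive integers with sum at least $3$. By Theorem A, $J(\sigma,v)$ is unitary if and only if $Y_{2\kappa}$ is.

\medskip
(3) The representation $\sigma^\flat$ is a truncation of $\sigma$, and we may assume it is proper. If $r=0$, apply (2). Let $r\ge1$. Up to mirror image there are two cases.

If $\sigma^\flat$ is trivial on $SO(0,2r+2\kappa)$, then $c=r+\kappa\ge1$ and $(a,b)=(0,0)$. By maximality of $r$, the first deleted step is $\cL^+_c$ or has $\lambda\ge c+1$. In both events $\xi\ge2$ and $\eta\ge1$.

If $\sigma^\flat$ belongs to $SO(1,2r)$, then $c=r-\frac12$ and $(a,b)=(0,1)$. The first deleted step is $\cL^+_{c+1}$ or has $\lambda\ge c+2$. In both events $\xi\ge2$ and $\eta\ge2$.

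So Theorem A applies in each case.

\medskip
It remains to prove the last assertion. If $v\in\cU(d)$, then $(v,\mathbf 0_m)\in\cU(d+m)$ by unitary induction, and (1) applies. Conversely, let $\sigma$ be a minimal principal series induced from characters $|\cdot|^{it}$ with $t\ne0$, and from a representation of the compact factor whose entries are all at least $1$. It satisfies (2) with $m=0$. $\Box$

\subsection{Sharpness of the Inequalities}
\begin{Example}\rm
The condition $\eta>b$ cannot be replaced by $\eta\ge b$. Let $c\ge1$, and let $\sigma$ and $\sigma'$ be the trivial representations of $SO(0,2c+2)$ and $SO(0,2c)$. Then $(a,b)=(0,0)$ and $(\xi,\eta)=(2c+1,0)$. For $v=(c+d,\dots,c+1)$ the module $J(\sigma,v)$ is trivial. But $J(\sigma',v)$ has an unbounded spherical function. The mirror image treats $\xi>a$.
\end{Example}

\begin{Example}\rm
The constant $3$ in (\ref{jump}) cannot be replaced by $2$. Let $\sigma$ be the discrete series of $SO(1,2)$ with entry $\frac12$, and let $\sigma'$ be trivial on $SO(1,0)$. Then $(a,b)=(0,0)$ and $(\xi,\eta)=(1,1)$. Take $v=(\frac32,\frac32,\frac12)$. It has partition $(4,1,1)$ and coordinate $\frac32$ in the centralizer $\f{sp}(2)$, so $J(\sigma',v)$ is not unitary \cite{ba}. We show that $J(\sigma,v)$ is unitary.

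The unitary module $1_{GL(4)}\rtimes1$ of $O(4,5)$ has infinitesimal character $(v,\frac12)$ and contains $\Lambda^4V_+\otimes\Lambda^4V_-$. Let $X$ be its spherical summand. Then $X_\emptyset$ is a line, and the Casimir eigenvalue is $-16$. So on $V_+\otimes X_\emptyset$ we have $B^*B=4$ and
$$s(w)=(w-\tfrac12)(w+\tfrac72)+4=(w+\tfrac32)^2.$$
The first three boxes of the first column have values $\frac12,-\frac12,-\frac32$. By (\ref{gram}) and Lemma \ref{gen}(2), $X_{(1^3)}=0$, and then $X_{(1^4)}=0$.

Hence $\Lambda^4V_+\otimes\Lambda^4V_-$, which restricts to $1\otimes V_-$ on $S(O(4)O(5))$, lies in another summand. It is a minimal $K$-type there, since the only smaller $K$-type of the induced module is the trivial one. It is also the minimal $K$-type of $I(\sigma,v)$. The infinitesimal character now identifies that summand with $J(\sigma,v)$.
\end{Example}

\end{document}
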